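\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\numberwithin{equation}{section}

\title[Incompatible sets of gradients]{Incompatible sets of gradients: Quasiregular curves, Young measures and a problem of Ball and James}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two disjoint compact sets of matrices are incompatible if no gradient Young measure supported in their union can use both of them, and homogeneously incompatible if no homogeneous one can. For $2\times 2$ matrices the two notions are known to agree. We show that they differ for $m\times n$ matrices whenever $m,n\geq 3$, or $m\geq 4$ and $n=2$, already when one set is finite and the other is a single matrix. This settles the problem for square matrices of every size. It is also shown that for $m\geq 9$ even the absence of all non-trivial homogeneous gradient Young measures does not give incompatibility. The proofs use quasiregular curves and a new criterion for homogeneous incompatibility in terms of entire solutions.
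\end{abstract}
\maketitle

\section{Introduction}
A basic question about a crystal with two phases is whether the phases can meet without a transition layer. In non-linear elasticity each phase is described by a compact set of matrices, and one studies mappings whose gradients lie in, or close to, the union of the two sets. The natural language for this is that of Young measures. A \emph{gradient Young measure} on a bounded domain $\Omega\subset\R^n$ is the family $(\nu_x)_{x\in\Omega}$ of probability measures on $\R^{m\times n}$ generated by the gradients of a bounded sequence in $W^{1,\infty}(\Omega,\R^m)$. It is called \emph{homogeneous} when $\nu_x$ does not depend on $x$. The lecture notes \cite{Muller} give an account of the general theory. The following notions are due to Ball and James \cite{BJ}.

\begin{definition}[Incompatible sets]
Two disjoint compact sets $K_1,K_2\subset\R^{m\times n}$ are \emph{incompatible} if for every gradient Young measure with $\supp\nu_x\subset K_1\cup K_2$ almost everywhere there is an $i\in\{1,2\}$ such that $\supp\nu_x\subset K_i$ almost everywhere. They are \emph{homogeneously incompatible} if this holds for all homogeneous gradient Young measures.
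\end{definition}

Incompatibility is the property needed in applications. In \cite{BJ} it is shown to give a lower bound for the size of transition layers, and from this the metastability of the phase with the higher energy. Homogeneous incompatibility is the property that can be tested with quasiconvex functions, thanks to the theorem of Kinderlehrer and Pedregal \cite{KP}. Incompatible sets are of course homogeneously incompatible, and the theory of Ball and James leaves open whether the converse is true. In other words, if two phases cannot be mixed into a microstructure, can they still share an interface?

For $2\times2$ matrices the two notions coincide. This was proven by Kirchheim and Sz\'ekelyhidi \cite{KS}, building on the work of Faraco and Sz\'ekelyhidi \cite{FS}, by means of planar quasiregular maps. To our knowledge the question has remained open for all other $m,n\geq 2$, including the case $m=n=3$ of elasticity. Our first result answers it in the negative.

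\begin{theorem}\label{thmmain}
Let $m,n\geq3$, or let $m\geq4$ and $n=2$. There exist a finite set $K\subset\R^{m\times n}\setminus\{0\}$ and a Lipschitz map $u\colon\R^n\to\R^m$ such that $K$ and $\{0\}$ are homogeneously incompatible, while
\begin{equation}\label{eqinterface}
u=0\ \text{ in }\{x_n\leq0\}\qquad\text{and}\qquad Du\in K\ \text{ a.e. in }\{x_n>0\}.
\end{equation}
In particular, $K$ and $\{0\}$ are not incompatible.
\end{theorem}

The last assertion follows by taking $\nu_x=\delta_{Du(x)}$. One could hope to recover incompatibility by forbidding microstructure inside each phase as well. Even this, the strongest possible assumption on homogeneous measures, is not enough.

\begin{theorem}\label{thmdirac}
Let $m\geq9$ and $n\geq2$. There exist a compact set $K\subset\R^{m\times n}\setminus\{0\}$ and a Lipschitz map $u\colon\R^n\to\R^m$ satisfying \eqref{eqinterface}, such that every homogeneous gradient Young measure supported in $K\cup\{0\}$ is a Dirac mass.
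\end{theorem}

The difference from the $2\times 2$ case is best seen through the distortion inequality. By a \emph{quadratic null Lagrangian} we mean a linear combination $\omega(A)$ of the $2\times2$ minors of $A$. If $\omega>0$ on a compact set $K$, then every map with $Du\in K\cup\{0\}$ satisfies
\begin{equation}\label{eqdist}
|Du|^2\leq C\,\omega(Du)\quad\text{a.e.}
\end{equation}
For $n=2$ this says that $u$ is a quasiregular $\omega$-curve in the sense of Pankka \cite{Pankka}. If also $m=2$, then up to orientation $u$ is a quasiregular map and it cannot vanish on a half-plane without vanishing identically. In higher dimensions it can. This was discovered by Iwaniec, Verchota and Vogel \cite{IVV}, who used it to show that the polyconvex hulls of the gradients on the two sides of a flat interface need not be rank-one connected. Their paper is the closest earlier work, and the oscillating boundary layers that we use are variants of theirs. However, \eqref{eqdist} only shows that a homogeneous measure cannot give a small positive mass to $K$, see \eqref{eqgap} below. The difficulty is to exclude islands of the phase $0$ inside the phase $K$.

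For this we use an idea of Hitruhin and Tsantaris \cite{HT}. Their counterexamples for finite distortion curves rest on the observation that any coordinates whose derivatives are dominated by those of a given curve can be appended to it, and the distortion inequality survives. On the other hand, such curves still satisfy a weak reverse H\"older inequality. In \cite{HT} the appended coordinates destroy continuity and Lusin's (N) property. Here we choose them so that they destroy microstructure. For $3\times3$ matrices there is no coordinate to spare, and we use instead the reverse H\"older inequality together with two linear constraints. This leads to the following sufficient conditions. For $A\in\R^{3\times3}$ we write $M_{ij}(A)=A_{ii}A_{jj}-A_{ij}A_{ji}$ and
\begin{equation}\label{eqomega}
\omega_3=M_{13}+M_{23}-M_{12},\qquad V=\{A\in\R^{3\times3}\colon A_{12}=A_{21}=0\}.
\end{equation}

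\begin{theorem}\label{thmsuff}
A compact set $K$ is homogeneously incompatible with $\{0\}$ in each of the following cases.
\begin{itemize}
\item[(a)] $K\subset\R^{m\times2}$, the last row of every $A\in K$ is $(0,1)$, and some quadratic null Lagrangian $\omega$ is positive on $K$.
\item[(b)] $K\subset V$ and $\omega_3$ is positive on $K$.
\end{itemize}
\end{theorem}

\begin{remark}
Together with \cite{KS}, Theorem \ref{thmmain} shows that for $n\times n$ matrices, $n\geq2$, the two notions of incompatibility agree if and only if $n=2$. We do not decide the rectangular cases $(m,n)=(3,2)$ and $m=2$, $n\geq3$. We also point out that our sets are not invariant under rotations of the target.
\end{remark}

Theorem \ref{thmmain} also shows that homogeneous incompatibility cannot replace incompatibility as a hypothesis for metastability.

\begin{corollary}[Loss of metastability]\label{cor}
There is a finite set $K'\subset\R^{3\times3}$, homogeneously incompatible with $\{I\}$, with the following property. If $\Omega\subset\R^3$ is a bounded domain and $W$ is a continuous function with $\max_{K'}W<W(I)$, then there are orientation preserving bi-Lipschitz maps $y_j$, converging to the identity in $W^{1,p}(\Omega,\R^3)$ for all $p<\infty$, such that $Dy_j\in K'\cup\{I\}$ a.e. and $\int_\Omega W(Dy_j)dx<\int_\Omega W(I)dx$.
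\end{corollary}

Part (b) of Theorem \ref{thmsuff} cannot be obtained from the weak continuity of minors alone, see Remark \ref{remminors}. We deduce it from a general criterion, which turns a question about Young measures into a question about exact solutions and may be useful elsewhere. We denote by $K^{qc}$ the set of barycentres of the homogeneous gradient Young measures supported in $K$, and we call $K$ quasiconvex if $K^{qc}=K$. A \emph{blow-down} of a Lipschitz map $v$ on $\R^n$ is a locally uniform limit of $v(r_jx)/r_j$ with $r_j\to\infty$.

\begin{theorem}\label{thmcrit}
Let $E_1,E_2\subset\R^{m\times n}$ be disjoint, compact and quasiconvex, and let $K_i\subset E_i$ be compact sets with $(K_1\cup K_2)^{qc}\subset E_1\cup E_2$. Suppose that $K_1$ and $K_2$ are not homogeneously incompatible. Then there is a Lipschitz map $v\colon\R^n\to\R^m$ such that $Dv\in E_1\cup E_2$ a.e., both sets $\{Dv\in E_i\}$ have positive measure, and every blow-down of $v$ is linear.
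\end{theorem}

Section \ref{prelim} contains the known facts that we need. In section \ref{entire} we prove Theorem \ref{thmcrit} and in section \ref{proofs} we prove Theorem \ref{thmsuff}. The maps of Theorems \ref{thmmain} and \ref{thmdirac} and of Corollary \ref{cor} are built in section \ref{counterexamples}.

\section{Preliminaries on Young measures and quasiregular maps}\label{prelim}

We write $|A|$ for the Euclidean norm of a matrix, $Q=(0,1)^n$ for the unit cube and $\bar\nu$ for the barycentre of a measure $\nu$. A continuous function $g\colon\R^{m\times n}\to\R$ is quasiconvex if $g(A)\leq\int_Qg(A+D\varphi)dx$ for all $A$ and all $\varphi\in W^{1,\infty}_0(Q,\R^m)$. Recall that if uniformly Lipschitz maps $u_j$ converge locally uniformly to $u$, then the minors of $Du_j$ converge to those of $Du$ in the weak$^*$ topology of $L^\infty$. The next lemma is standard, see \cite{KP} and \cite[Chapters 3 and 4]{Muller}.

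\begin{lemma}\label{lemmaKP}
\begin{itemize}
\item[(i)] A compactly supported probability measure $\nu$ is a homogeneous gradient Young measure if and only if $g(\bar\nu)\leq\int g\,d\nu$ for all quasiconvex $g$. In that case, for every quadratic null Lagrangian $\omega$,
\begin{equation}\label{eqminors}
\int\omega\,d\nu=\omega(\bar\nu).
\end{equation}
\item[(ii)] For every homogeneous gradient Young measure $\nu$ there are uniformly Lipschitz, $\Z^n$-periodic maps $\varphi_j$ such that $\int_Qg(\bar\nu+D\varphi_j)dx\to\int g\,d\nu$ for all continuous $g$.
\item[(iii)] Let $K$ be compact. If uniformly Lipschitz maps $u_j$ converge locally uniformly to $u$ and $\dist(Du_j,K)\to0$ in $L^1_{loc}$, then $Du\in K^{qc}$ a.e.
\end{itemize}
\end{lemma}

Non-constant quasiregular maps are discrete, see \cite[Chapter I]{Rickman}. We only need the following planar consequence.

\begin{lemma}\label{lemmaR}
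Let $U\subset\R^2$ be a domain and let $F\colon U\to\R^2$ be a Lipschitz map with $|DF|^2\leq CJ_F$ a.e., for some $C>0$. If $F$ vanishes on a non-empty open set, then $F=0$ in $U$.
\end{lemma}

Finally, it will be enough to construct our examples in the lowest dimensions.

\begin{lemma}\label{lemmadim}
If the conclusion of Theorem \ref{thmmain}, or that of Theorem \ref{thmdirac}, holds for $(m,n)$, then it holds for all $(m',n')$ with $m'\geq m$ and $n'\geq n$.
\end{lemma}
\begin{proof}
Replace $u$ by $(u(x_1,\dots,x_{n-1},x_{n'}),0)$ and insert the corresponding zero rows and columns in the matrices of $K$, to obtain a set $\tilde K$. Let $\pi$ be the projection which deletes these rows and columns. If $g$ is quasiconvex then so is $g\circ\pi$, by Fubini's theorem. Hence, by Lemma \ref{lemmaKP}(i), $\pi$ pushes homogeneous gradient Young measures forward to homogeneous gradient Young measures. Since $\pi$ is a bijection from $\tilde K\cup\{0\}$ to $K\cup\{0\}$, the claim follows.
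\end{proof}

\section{Entire solutions with linear blow-downs}\label{entire}

The proof of Theorem \ref{thmcrit} rests on the fact that near a typical point a Lipschitz map is far from affine only at a bounded number of scales. This goes back to Dorronsoro \cite{Dorronsoro}, and it was brought to the study of quasiconvexity by Kristensen and Mingione \cite{KM}. We use a simple version with second differences. For a Lipschitz map $v\colon\R^n\to\R^m$ with $v(0)=0$ we set
\begin{equation}\label{eqS}
S(v)=\int_{\R^n}\int_{\R^n}\frac{|v(h+k)-v(h)-v(k)|^2}{(|h|+|k|)^{2n+2}}\,dh\,dk.
\end{equation}
Notice that $S(v)$ does not change when $v$ is replaced by $v(r\,\cdot)/r$. By Fatou's lemma, $S$ is lower semicontinuous under locally uniform convergence.

\begin{lemma}\label{lemmaS}
\begin{itemize}
\item[(i)] If $S(v)<\infty$, then every blow-down of $v$ is linear.
\item[(ii)] If $u(x)=Ax+\varphi(x)$, where $\varphi$ is Lipschitz and $\Z^n$-periodic, then
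\[
\int_QS\big(u(x+\cdot)-u(x)\big)dx\leq C(n)\int_Q|D\varphi|^2dx.
\]
\end{itemize}
\end{lemma}
\begin{proof}
Let $\delta>0$. The part of the integral \eqref{eqS} for $v(r_j\,\cdot)/r_j$ over $\{|h|+|k|>\delta\}$ equals the part of the integral for $v$ over $\{|h|+|k|>\delta r_j\}$, and this tends to zero as $r_j\to\infty$. By Fatou's lemma every blow-down of $v$ is additive. Being continuous, it is linear, which proves (i).

For (ii), Parseval's identity shows that the left hand side equals
\[
\sum_{\xi\in\Z^n}|\hat\varphi(\xi)|^2\int_{\R^n}\int_{\R^n}\frac{|e^{2\pi i\xi\cdot h}-1|^2\,|e^{2\pi i\xi\cdot k}-1|^2}{(|h|+|k|)^{2n+2}}\,dh\,dk.
\]
The numerator is bounded and vanishes to fourth order at the origin, so the double integral converges. By rotating and scaling we see that it equals $c(n)|\xi|^2$. A second use of Parseval's identity finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcrit}]
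Let $\nu$ be a homogeneous gradient Young measure supported in $K_1\cup K_2$ which gives positive mass to both sets. Since $\bar\nu\in E_1\cup E_2$, we may assume by symmetry that $\bar\nu\in E_1$. Put $s=\nu(K_2)>0$ and $u_j(x)=\bar\nu x+\varphi_j(x)$, with $\varphi_j$ as in Lemma \ref{lemmaKP}(ii). Fix $\Lambda$ so that $|Du_j|\leq\Lambda$ a.e. for all $j$ and $|A|\leq\Lambda$ on $E_1\cup E_2$.

Let $\mathcal X$ be the space of $\Lambda$-Lipschitz maps $v\colon\R^n\to\R^m$ with $v(0)=0$, equipped with the metric
\[
d(v,\tilde v)=\sup_{y\in\R^n}\frac{|v(y)-\tilde v(y)|}{1+|y|^2}.
\]
This space is compact and convergence in it is locally uniform convergence. The sets $\mathcal X_i=\{v\in\mathcal X\colon Dv\in E_i\ \text{a.e.}\}$ are non-empty and disjoint, and they are closed by Lemma \ref{lemmaKP}(iii). Hence $\eta:=\frac12\dist(\mathcal X_1,\mathcal X_2)>0$.

We first select good points. The periodic functions $g_j=\dist(Du_j,K_1\cup K_2)$ satisfy $\int_Qg_j\,dx\leq\varepsilon_j^2$ for some positive numbers $\varepsilon_j\to0$. By Lemma \ref{lemmaS}(ii) there is a $C_1>0$ with $\int_QS(u_j(x+\cdot)-u_j(x))dx\leq C_1$ for all $j$. We claim that for large $j$ there is a point $x_j\in Q$ at which $u_j$ is differentiable and
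\begin{gather}
\dist(Du_j(x_j),K_2)<\eta,\label{eqgood1}\\
\fint_{B(x_j,r)}g_j\,dx\leq\varepsilon_j\quad\text{for all }r>0,\label{eqgood2}\\
S\big(u_j(x_j+\cdot)-u_j(x_j)\big)\leq 2C_1/s.\label{eqgood3}
\end{gather}
Indeed, the distributions of $Du_j$ on $Q$ converge weakly to $\nu$, so \eqref{eqgood1} holds on a subset of $Q$ of measure at least $s-o(1)$. For $r\geq1$ the average in \eqref{eqgood2} is at most $C(n)\varepsilon_j^2$, by periodicity. For $r<1$ we apply the weak type estimate for the Hardy-Littlewood maximal function to the restriction of $g_j$ to $(-1,2)^n$. It follows that \eqref{eqgood2} fails on a set of measure at most $C(n)\varepsilon_j$. Finally, by Chebyshev's inequality \eqref{eqgood3} fails on a set of measure at most $s/2$. The claim now follows from Rademacher's theorem.

Next we select the scales. The maps
\[
v_{j,r}(y)=\frac{u_j(x_j+ry)-u_j(x_j)}{r},\qquad 0<r<\infty,
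\]
form a continuous path in $\mathcal X$. As $r\to0$ they tend to $y\mapsto Du_j(x_j)y$, whose distance from $\mathcal X_2$ is less than $\eta$ by \eqref{eqgood1}. As $r\to\infty$ they tend to $y\mapsto\bar\nu y$, because $\varphi_j$ is bounded. This last map lies in $\mathcal X_1$, so its distance from $\mathcal X_2$ is at least $2\eta$. Thus there is an $r_j$ with $\dist(v_{j,r_j},\mathcal X_2)=\eta$.

Along a subsequence $v_{j,r_j}$ converges to some $v\in\mathcal X$. By \eqref{eqgood2} we have $\dist(Dv_{j,r_j},K_1\cup K_2)\to0$ in $L^1_{loc}(\R^n)$, and so Lemma \ref{lemmaKP}(iii) gives $Dv\in E_1\cup E_2$ a.e. Since $\dist(v,\mathcal X_2)=\eta$, the map $v$ belongs neither to $\mathcal X_1$ nor to $\mathcal X_2$. Hence both sets $\{Dv\in E_i\}$ have positive measure. Lastly, \eqref{eqgood3} together with the scale invariance and the lower semicontinuity of $S$ gives $S(v)\leq2C_1/s$. By Lemma \ref{lemmaS}(i) every blow-down of $v$ is linear.
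\end{proof}

\section{Proof of Theorem \ref{thmsuff}}\label{proofs}

We begin with part (a), where the last coordinate does all the work.

\begin{proof}[Proof of Theorem \ref{thmsuff}(a)]
Let $\nu$ be a homogeneous gradient Young measure supported in $K\cup\{0\}$ and suppose that $\theta=\nu(K)<1$. The last row of $\bar\nu$ is $(0,\theta)$. For $i<m$ and $A\in K\cup\{0\}$ we have $A_{i1}A_{m2}-A_{i2}A_{m1}=A_{i1}$. Integrating and using \eqref{eqminors} we obtain $\theta\bar\nu_{i1}=\bar\nu_{i1}$. Hence the first column of $\bar\nu$ is zero, and so $\int\omega\,d\nu=\omega(\bar\nu)=0$. As $\omega>0$ on $K$, this forces $\theta=0$.
\end{proof}

For part (b) we fix $R\geq1$ and define, for $\delta>0$,
\[
E(\delta)=\{A\in V\colon |A|\leq R,\ \omega_3(A)\geq\delta\}.
\]
These sets are compact, and they are quasiconvex by \eqref{eqminors} and the convexity of the other two constraints. Notice also that $|\omega_3(A)|\leq|A|^2$. If $\nu$ is a homogeneous gradient Young measure supported in $E(1)\cup\{0\}$ and $\theta=\nu(E(1))$, then
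\begin{equation}\label{eqgap}
\theta\leq\int\omega_3\,d\nu=\omega_3(\bar\nu)\leq|\bar\nu|^2\leq R^2\theta^2.
\end{equation}
So either $\theta=0$ or $\omega_3(\bar\nu)\geq\theta\geq R^{-2}$, which means that
\begin{equation}\label{eqhull}
(E(1)\cup\{0\})^{qc}\subset E(R^{-2})\cup\{0\}.
\end{equation}

In the next two lemmas $v\colon\R^3\to\R^3$ is a Lipschitz map with $Dv\in E(\delta)\cup\{0\}$ a.e. We denote by $\chi$ the characteristic function of $\{Dv\neq0\}$, so that
\begin{equation}\label{eqchi}
\delta\chi\leq\omega_3(Dv)\qquad\text{and}\qquad|Dv|\leq R\chi\quad\text{a.e.}
\end{equation}
For a ball $B$ we put $\theta(B)=\fint_B\chi\,dx$. The first lemma follows the proof of the weak reverse H\"older inequality for curves in \cite[Lemma 3.2]{HT}, see also \cite{OP}. Because $|Dv|$ is comparable to a characteristic function, the inequality becomes superlinear.

\begin{lemma}[Density estimate]\label{lemmadensity}
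There is a $\theta_0=\theta_0(\delta,R)>0$ such that $v$ is constant in $\frac12B$ whenever $\theta(B)\leq\theta_0$.
\end{lemma}
\begin{proof}
Let $B$ have radius $r$ and let $c=\fint_Bv\,dx$. In the sense of distributions,
\[
M_{ij}(Dv)=\partial_i\big((v_i-c_i)\partial_jv_j\big)-\partial_j\big((v_i-c_i)\partial_iv_j\big).
\]
We test this with a non-negative $\phi\in C_0^\infty(B)$ such that $\phi=1$ in $\frac12B$ and $|\nabla\phi|\leq4/r$. Since $\omega_3(Dv)\geq0$, the H\"older and Sobolev-Poincar\'e inequalities give
\begin{align*}
\fint_{\frac12B}\omega_3(Dv)dx&\leq\frac Cr\left(\fint_B|v-c|^{3/2}dx\right)^{2/3}\left(\fint_B|Dv|^3dx\right)^{1/3}\\
&\leq C\fint_B|Dv|dx\left(\fint_B|Dv|^3dx\right)^{1/3}.
\end{align*}
By \eqref{eqchi} we obtain $\theta(\frac12B)\leq C_0\,\theta(B)^{4/3}$ for every ball, where $C_0=C_0(\delta,R)$. If $\theta(B)\leq(2C_0)^{-3}$ then $\theta(\frac12B)\leq\frac12\theta(B)$, and by iteration $\{Dv\neq0\}$ has density zero at the centre of $B$.

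Take now $\theta_0=\frac18(2C_0)^{-3}$. If $\theta(B)\leq\theta_0$, the above applies to $B(y,r/2)$ for every $y\in\frac12B$. By the Lebesgue density theorem $Dv=0$ a.e. in $\frac12B$.
\end{proof}

The second lemma is where the constraint $Dv\in V$ is used.

\begin{lemma}\label{lemmaslab}
If $Dv=0$ on a set of positive measure, then $v$ is constant in $\R^2\times I$ for some non-empty open interval $I$.
\end{lemma}
\begin{proof}
Applying Lemma \ref{lemmadensity} at a density point of $\{Dv=0\}$ we find an open box $I_1\times I_2\times I$ where $v$ is constant, say $v=0$. Since $Dv\in V$, the function $v_1$ does not depend on $x_2$ and $v_2$ does not depend on $x_1$.

In particular $v_2=0$ in the tube $T=\R\times I_2\times I$, and hence $\omega_3(Dv)=M_{13}(Dv)$ a.e. in $T$. By \eqref{eqchi} and Fubini's theorem, for almost every $x_2\in I_2$ the map $F(x_1,x_3)=(v_1,v_3)(x_1,x_2,x_3)$ satisfies $|DF|^2\leq R^2\delta^{-1}J_F$ a.e. in $\R\times I$. It vanishes in $I_1\times I$, so it vanishes identically by Lemma \ref{lemmaR}. By continuity $v=0$ in $T$.

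It follows that $v_1=0$ in $\R^2\times I$, and there $\omega_3(Dv)=M_{23}(Dv)$ a.e. For almost every $x_1\in\R$ we can now apply Lemma \ref{lemmaR} in the same way to $(x_2,x_3)\mapsto(v_2,v_3)(x_1,x_2,x_3)$, which vanishes in $I_2\times I$. We conclude that $v=0$ in $\R^2\times I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsuff}(b)]
After multiplying $K$ by a constant and choosing $R$ we may assume that $K\subset E(1)$. Put $\delta=R^{-2}$ and suppose that $K$ and $\{0\}$ are not homogeneously incompatible. By \eqref{eqhull} we can apply Theorem \ref{thmcrit} with $E_1=E(\delta)$ and $E_2=\{0\}$. We obtain a non-constant Lipschitz map $v$ with $Dv\in E(\delta)\cup\{0\}$ a.e., such that $Dv=0$ on a set of positive measure and all blow-downs of $v$ are linear. By the Arzel\`a-Ascoli theorem there are $r_j\to\infty$ and a matrix $A$ with $v(r_jx)/r_j\to Ax$ locally uniformly.

By Lemma \ref{lemmaslab} the map $v$ is constant on a horizontal plane. Hence the first two columns of $A$ are zero and $\omega_3(A)=0$. Now \eqref{eqchi} and the weak continuity of minors give
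\[
\delta\,\theta(B(0,r_j))\leq\fint_{B(0,1)}\omega_3(Dv(r_jx))dx\longrightarrow\omega_3(A)=0.
\]
By Lemma \ref{lemmadensity}, $v$ is constant in $B(0,r_j/2)$ for all large $j$. Thus $v$ is constant, a contradiction.
\end{proof}

\begin{remark}\label{remminors}
Let $A_\pm=\operatorname{diag}(2\pm\sqrt2,\,0,\,2\mp\sqrt2)$, so that $A_\pm\in V$ and $\omega_3(A_\pm)=2$. The measure $\frac12\delta_0+\frac14\delta_{A_+}+\frac14\delta_{A_-}$ has barycentre $\operatorname{diag}(1,0,1)$ and commutes with all minors. Thus, unlike part (a), part (b) does not follow from the minors relations.
\end{remark}

\section{Counterexamples to incompatibility}\label{counterexamples}

It remains to construct maps which satisfy \eqref{eqinterface}. In all of them a sum of Jacobians is kept positive by oscillations that take over from each other at geometrically spaced heights, in the spirit of \cite{IVV}. The constructions below are self-contained.

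Let $0<a<b$ and $L>1$. Suppose that $h(x,t)$ is continuous in $\R^2$, periodic in $x$, smooth in the closed strip $\R\times[a,b]$ and zero outside it. We call
\[
H(x,t)=\sum_{j\in\Z}L^jh(x/L^j,t/L^j)
\]
the \emph{layer} generated by $h$ with ratio $L$. The strips $\R\times[L^ja,L^jb]$ have bounded overlap, and $|H(x,t)|\leq C\max(t,0)$. Hence $H$ is Lipschitz in $\R^2$ and vanishes for $t\leq0$.

\begin{lemma}\label{lemmafinite}
For every layer $H$ and every $\eta>0$ there is a Lipschitz map $\tilde H$, vanishing for $t\leq0$, such that $|D\tilde H-DH|\leq\eta$ a.e. and $D\tilde H$ lies a.e. in a finite set.
\end{lemma}
\begin{proof}
Divide one period of the strip into $N\times N$ equal rectangles, cut each along a diagonal and repeat periodically. The piecewise affine interpolant $\tilde h$ of $h$ vanishes on the boundary of the strip and has finitely many gradients, and $D\tilde h\to Dh$ in $L^\infty$ as $N\to\infty$. Define $\tilde H$ by the same sum with $\tilde h$ in place of $h$. Rescaling does not change the values of the gradient and the overlap is bounded, so $\tilde H$ is as required for large $N$.
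\end{proof}

For the planar examples we also need the following profile.

\begin{lemma}\label{lemmarho}
There is a smooth function $\rho\geq0$ on $\R$, supported in $[1,4]$, such that $\rho''>0$ on $(1,2]$ and
\[
\kappa(s):=\rho(s)\rho'(s)+\rho(2s)\rho'(2s)>0\qquad\text{for all }s\in[1,2].
\]
\end{lemma}
\begin{proof}
Take a smooth non-decreasing $\rho_0$ with $\rho_0=0$ on $(-\infty,1]$, $\rho_0''>0$ on $(1,2]$, $\rho_0(2)=1$ and $\rho_0^2\leq\frac{11}{10}$. Take also a smooth $\sigma$ with $\sigma=0$ on $(-\infty,0]$, $\sigma=1$ on $[1,\infty)$ and $0\leq\sigma'\leq\frac{11}{10}$. We set
\[
\rho(s)=\rho_0(s)\cos\left(\tfrac\pi2\sigma\big(\rho_0(s/2)^2\big)\right).
\]
Then $\rho=\rho_0$ for $s\leq2$ and $\rho=0$ for $s\geq4$. Notice that $2\kappa$ is the derivative of $\rho(s)^2+\frac12\rho(2s)^2$. Writing $y=\rho_0(s)^2$ we obtain on $[1,2]$ that
\[
2\kappa(s)\geq\left(1-\tfrac\pi4\left(\tfrac{11}{10}\right)^2\right)y'(s)+2\rho_0(2s)\rho_0'(2s)\cos^2\left(\tfrac\pi2\sigma(y)\right).
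\]
Both terms are non-negative. The first is positive for $s>1$ and the second is positive at $s=1$.
\end{proof}

We identify $\R^2$ in the target with $\C$, so that a $2\times2$ matrix with columns $a,b\in\C$ has determinant $\operatorname{Im}(\bar ab)$. For $j\in\Z$ we define
\begin{equation}\label{eqmodes}
\begin{aligned}
f_j(x,t)&=2^j\rho(t/2^j)e^{-ix/2^j},\quad\text{so that}\\
Df_j(x,t)&=\big(-i\rho(t/2^j),\ \rho'(t/2^j)\big)e^{-ix/2^j}.
\end{aligned}
\end{equation}
When $2^j\leq t\leq2^{j+1}$, only $Df_{j-1}$ and $Df_j$ can be non-zero, and the sum of their determinants is $\kappa(t/2^j)$.

\begin{proof}[Proof of Theorem \ref{thmmain}]
By Lemma \ref{lemmadim} it is enough to treat $(m,n)=(3,3)$ and $(m,n)=(4,2)$.

\textit{Construction for $3\times3$ matrices:} Let $\alpha_1$ be a smooth $1$-periodic function with $\alpha_1(0)=0$ and $\alpha_1'>0$ on $(0,\frac23)$. Put $\alpha_2(\tau)=\alpha_1(\tau-\frac12)$ and $\gamma_i=\alpha_i\alpha_i'$. The integer translates of $(0,\frac23)$ and $(\frac12,\frac76)$ cover $\R$, so $\max(\gamma_1,\gamma_2)\geq2c_0$ for some $c_0>0$. We introduce the weights
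\[
p_i=\frac{e^{\gamma_i/c_0}}{e^{\gamma_1/c_0}+e^{\gamma_2/c_0}},\qquad i=1,2.
\]
They are smooth and $1$-periodic, $p_1+p_2=1$, and $p_i\geq c_1$ for some $c_1>0$. With $q=|\gamma_1-\gamma_2|$ we have
\begin{equation}\label{eqweights}
p_1\gamma_1+p_2\gamma_2=\max(\gamma_1,\gamma_2)-\frac q{1+e^{q/c_0}}\geq c_0.
\end{equation}

Let $\varepsilon>0$ be a small number, to be fixed later, and let $L=e^{1/\varepsilon}$. For $t=x_3>0$ we put $\tau=\varepsilon\log t$ and, for $j\in\Z$,
\[
\lambda_1(t)=L^j\ \text{ on }[L^j,L^{j+1}),\qquad\lambda_2(t)=L^{j+1/2}\ \text{ on }[L^{j+1/2},L^{j+3/2}).
\]
For $i=1,2$ we define
\[
u_i(x_i,t)=\lambda_i\,\alpha_i(\tau)\sin(x_i/\lambda_i),\qquad w_i(x_i,t)=t\,p_i(\tau)\alpha_i(\tau)\cos(x_i/\lambda_i),
\]
and we extend these functions by zero to $t\leq0$. Since $\alpha_i(\tau)$ vanishes wherever $\lambda_i$ jumps, all four are layers with ratio $L$. Hence $u=(u_1,u_2,w_1+w_2)$ is Lipschitz in $\R^3$, it vanishes for $x_3\leq0$, and $Du\in V$ a.e.

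Write $C_i=\cos(x_i/\lambda_i)$, $S_i=\sin(x_i/\lambda_i)$ and $X_i=\alpha_iC_i$. For almost every $t>0$ we have
\begin{align*}
\partial_iu_i&=X_i,&\partial_tu_i&=\varepsilon\frac{\lambda_i}t\alpha_i'S_i,\\
\partial_iw_i&=-\frac t{\lambda_i}p_i\alpha_iS_i,&\partial_tw_i&=p_iX_i+\varepsilon(p_i\alpha_i)'C_i.
\end{align*}
From \eqref{eqomega} and $p_1+p_2=1$ we obtain
\begin{align*}
\omega_3(Du)&=(X_1+X_2)(\partial_tw_1+\partial_tw_2)-X_1X_2-\sum_i\partial_tu_i\,\partial_iw_i\\
&=p_1X_1^2+p_2X_2^2+\varepsilon(X_1+X_2)\sum_i(p_i\alpha_i)'C_i+\varepsilon\sum_ip_i\gamma_iS_i^2.
\end{align*}
Notice now that $\gamma_iS_i^2=\gamma_i-\alpha_i'C_iX_i$. So by \eqref{eqweights} there is a constant $c_2$ such that, with $X=(X_1,X_2)$,
\[
\omega_3(Du)\geq c_1|X|^2-c_2\varepsilon|X|+c_0\varepsilon\geq c_0\varepsilon-\frac{c_2^2}{4c_1}\varepsilon^2.
\]
The constants $c_0,c_1,c_2$ do not depend on $\varepsilon$. We can therefore fix $\varepsilon$ so that $\omega_3(Du)\geq c_0\varepsilon/2$ a.e. in $\{x_3>0\}$.

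Finally, we apply Lemma \ref{lemmafinite} to each of $u_1,u_2,w_1,w_2$ with a sufficiently small $\eta$. The first coordinate of the new map still depends only on $(x_1,t)$ and the second only on $(x_2,t)$. Hence its gradient lies, a.e. in $\{x_3>0\}$, in a finite set $K\subset V$ on which $\omega_3>0$. By Theorem \ref{thmsuff}(b) the sets $K$ and $\{0\}$ are homogeneously incompatible.

\textit{Construction for $4\times2$ matrices:} Let $f=\sum_jf_j$, which is a layer with ratio $2$. For $s=t/2^j\in[1,2]$, formula \eqref{eqmodes} gives
\[
J_f(x,t)=\kappa(s)+\beta(s)\cos(x/2^j),\qquad\beta(s)=\rho(s)\rho'(2s)+\rho(2s)\rho'(s).
\]
Since $\beta(1)=\beta(2)=0$, the function $-\beta(t)\sin x$ on $\R\times[1,2]$ generates a layer $w$ with ratio $2$, and $J_f+\partial_xw=\kappa(s)$. We now append a last coordinate and set
\[
u=\big(\operatorname{Re}f,\ \operatorname{Im}f,\ w,\ \max(t,0)\big).
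\]
Let $\omega(A)$ be the minor of the first two rows of $A$ plus the minor of the last two. Then $\omega(Du)=J_f+\partial_xw\geq\min_{[1,2]}\kappa>0$ a.e. in $\{t>0\}$. After applying Lemma \ref{lemmafinite} to $f$ and $w$ with a small $\eta$, the gradient lies a.e. in $\{t>0\}$ in a finite set $K$ which satisfies the assumptions of Theorem \ref{thmsuff}(a). This finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $K$ and $u$ be given by Theorem \ref{thmmain} for $m=n=3$, and choose $\delta>0$ so that $\delta u$ is $\frac12$-Lipschitz. The map $A\mapsto I+\delta A$ and its inverse preserve homogeneous gradient Young measures, so $K'=I+\delta K$ is homogeneously incompatible with $\{I\}$. Let $h_j$ increase strictly to $\sup_\Omega x_3$ and put $y_j(x)=x+\delta u(x-h_je_3)$. These maps are uniformly bi-Lipschitz and preserve orientation. We have $Dy_j\in K'$ a.e. in $\Omega\cap\{x_3>h_j\}$, a set whose measure is positive and tends to zero, and $y_j(x)=x$ in the rest of $\Omega$. All the claims follow.
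\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdirac}]
By Lemma \ref{lemmadim} we may assume that $(m,n)=(9,2)$.

\textit{Construction of $u$ and $K$:} For $k=0,1,2$ let $F_k$ be the sum of the $f_j$ with $j\equiv k\pmod3$. Then $J_{F_0}+J_{F_1}+J_{F_2}\geq\min_{[1,2]}\kappa>0$ for $t>0$, so $(F_0,F_1,F_2)$ is a quasiregular curve in $\C^3$. We append to it three coordinates that depend only on $t$. Take a continuous $\phi\colon(0,\infty)\to[0,1]$ with $\phi(8s)=\phi(s)$, which equals $1$ precisely on $\bigcup_{l\in\Z}[8^l,4\cdot8^l]$. Put $v_k(t)=\int_0^t\phi(s/2^k)ds$ for $t>0$ and $v_k(t)=0$ for $t\leq0$, and define
\[
u=(F_0,F_1,F_2,v_0,v_1,v_2),\qquad K=Du(\{t>0\}).
\]
The map $u$ is Lipschitz, it is $C^1$ in the upper half-plane, and it satisfies \eqref{eqinterface}. Dilating $(x,t)$ by $2$ permutes the indices $k$ in $Du$ cyclically, so $Du(8x,8t)=Du(x,t)$. Hence $K=Du([0,8\pi]\times[1,8])$, which is compact.

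For $A\in K\cup\{0\}$ we denote by $A^k$ the $2\times2$ block corresponding to $F_k$, by $a_k\in\C$ its first column, and by $(0,b_k)$ the row corresponding to $v_k$. The null Lagrangian $\omega(A)=\sum_k\det A^k$ is positive on $K$, and in particular $0\notin K$.

\textit{Localization to a strip:} Let $\nu$ be a homogeneous gradient Young measure supported in $K\cup\{0\}$, and write $\langle\,\cdot\,\rangle$ for the integral with respect to $\nu$. By the choice of $\phi$ we have $b_k=1$ whenever $a_k\neq0$, that is, $a_kb_k=a_k$. The real and imaginary parts of $a_kb_k$ are minors of $A$, so \eqref{eqminors} gives
\[
\langle a_k\rangle=\langle a_k\rangle\langle b_k\rangle,\qquad k=0,1,2.
\]
If $\langle a_k\rangle=0$ for all $k$, then $\langle\omega\rangle=\omega(\bar\nu)=0$ and $\nu=\delta_0$. Otherwise $\langle b_k\rangle=1$ for some $k$, and by the cyclic symmetry we may assume that $k=0$. Then $b_0=1$ $\nu$-a.e., which means that $\nu$ is supported in $Du(\R\times[1,4])$. In this strip the three blocks are $A^2=Df_{-1}$, $A^0=Df_0$ and $A^1=Df_1$.

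\textit{Rigidity in the strip:} Let $\Gamma$ be the set of matrices $P(s,\theta)=(-i\rho(s),\rho'(s))e^{-i\theta}$ with $s\in[1,2]$ and $\theta\in\R$. It contains $0=P(1,\theta)$. A direct computation shows that
\begin{align*}
\det\big(P(s,\theta)-P(\tilde s,\tilde\theta)\big)={}&\big(\rho(s)-\rho(\tilde s)\big)\big(\rho'(s)-\rho'(\tilde s)\big)\\
&+\big(\rho(s)\rho'(\tilde s)+\rho(\tilde s)\rho'(s)\big)\big(1-\cos(\theta-\tilde\theta)\big).
\end{align*}
Since $\rho$ and $\rho'$ increase strictly from $0$ on $[1,2]$, this is positive unless the two matrices are equal. We can now use the well-known argument of \cite{Sverak}. By \eqref{eqminors},
\[
\iint\det(A^k-B^k)\,d\nu(A)\,d\nu(B)=2\big(\langle\det A^k\rangle-\det\langle A^k\rangle\big)=0.
\]
Hence any block which lies $\nu$-a.e. in $\Gamma$ is $\nu$-a.e. constant.

We apply this for $j=1,0,-1$ in turn. Suppose that $\nu$ is supported in $Du(\R\times[1,2^{j+1}])$, as we know it is for $j=1$. At these heights the block $Df_j$ lies in $\Gamma$, so it is $\nu$-a.e. constant. If the constant is not zero, it determines $t\in(2^j,2^{j+1}]$, and it determines $x$ modulo $2^{j+1}\pi$. These data determine $Df_{j-1}$ and the $b_k$, while the remaining block is zero. So $\nu$ is a Dirac mass. If the constant is zero, then $t\leq2^j$ and we pass to $j-1$. For $j=-1$ the second alternative cannot occur, since $t\geq1$. Thus $\nu$ is a Dirac mass in every case.
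\end{proof}

\end{document}
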